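\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title{Exact solutions of multicomponent nonlinear Schr\"odinger equations joining two prescribed plane waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which pairs of plane waves occur as the boundary values at $x\to\pm\infty$ of a multisoliton solution of the vector or matrix nonlinear Schr\"odinger (NLS) equation. The nonlinearity may be focusing, defocusing or mixed, and the components have different wavenumbers. Two generic plane waves can be joined if and only if they are isospectral. The plane waves isospectral to a given one form a torus, whose dimension $d$ we compute. Each of them is reached by an everywhere regular solution, and the number of solitons required is bounded in terms of the matrix size alone. For distinct background intensities, $2d$ solitons always suffice, whereas fewer than $d/2$ reach only a nowhere dense set. In the vector case, all wavenumbers, amplitudes and asymptotic phase shifts can thus be prescribed independently. In the matrix case, we obtain exact domain walls between plane waves that are not related by the symmetry group.
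\end{abstract}

\noindent
{\it Keywords:} vector/matrix NLS, plane-wave boundary conditions, multisoliton solutions, domain walls, B\"acklund--Darboux transformations, spectral curve

\newpage
\tableofcontents
\newpage

\section{Introduction}

A dark soliton of the scalar nonlinear Schr\"odinger (NLS) equation preserves the modulus of its background and shifts the phase by an amount that can be chosen freely~\cite{ZS}. Hence any two plane waves with the same modulus and wavenumber are joined by an exact solution. We study the corresponding question for the multicomponent equation
\begin{equation}
\ii Q_t+Q_{xx}-2Q\Sigma Q^\dagger Q=O,\qquad
\Sigma=\diag(\sigma_1,\dots,\sigma_m),\quad\sigma_k=\pm1,
\label{NLS}
\end{equation}
where $Q$ is an $l\times m$ matrix. It includes the vector NLS equation ($l=1$) with any signs, and the focusing and defocusing square matrix NLS equations.

Solitons on backgrounds with several wavenumbers go back to Dubrovin, Malanyuk, Krichever and Makhankov~\cite{DMKM}, Park and Shin~\cite{PS}, and Degasperis and Lombardo~\cite{DL}. Tsuchida~\cite{T} obtained explicit vector and matrix one-soliton solutions by a re-parametrization in which the background depends on the soliton parameters. He pointed out that several solitons lead to a complicated system of algebraic constraints. For the vector equation, multisoliton formulas were subsequently given by Feng~\cite{F} and by Ling, Zhao and Guo~\cite{LZG1,LZG2}, who also proved regularity in the mixed two-component case. For the square matrix equation, the inverse scattering method yields multisoliton solutions when the background has a single wavenumber~\cite{IUW}. In these constructions one chooses the solitons and then reads off the boundary values. To our knowledge, the set of pairs of boundary values that can occur has not been determined for general plane waves.

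The aim of this paper is to determine this set, and to construct a regular solution for every admissible pair. We work with the plane waves $\ee^{-\ii x\Theta}A(t)\ee^{\ii x\Gamma}$, where $\Theta$ and $\Gamma$ are real diagonal matrices; the backgrounds of~\cite{T} have $\Theta=O$. For a generic plane wave at $x\to+\infty$, Theorem~\ref{main} states the following.
\begin{itemize}
\item The possible plane waves at $x\to-\infty$ are exactly the isospectral ones. They form a torus of dimension $d$. Here $d=m$ for the vector equation, $d=m(m+1)/2$ for square matrices with $\Theta=O$, and $d=lm$ if $\Theta$ has distinct entries.
\item Each of them is attained by a regular solution with at most $(r+1)d$ solitons. The integer $r$ equals $1$ if the background intensities are distinct, and never exceeds $2lm$.
\item Outside a nowhere dense set, at least $d/2$ solitons are needed, even if higher-order solitons, rogue waves and singular solutions are allowed.
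\end{itemize}
For the vector equation, ``generic'' only means that the wavenumbers are distinct and the amplitudes are nonzero.

Several of our tools are known. The $N$-fold transformation is that of~\cite{Sak,LZG1,CM}, and the use of the time-dependent Schr\"odinger equation for regularity comes from~\cite{DMKM}. Solitons are known to translate a finite-gap background along its Jacobian~\cite{KM,EMT}, and B\"acklund transformations of Gaudin-type systems act in the same way~\cite{HKR,KV}. Isospectral sets of Lax matrices are described in~\cite{V,G}; our coordinates on them are characters in the spirit of~\cite{SY}. These results do not answer our question, because a regular soliton cannot produce an arbitrary translation. Moreover, the translation due to a bright soliton reverses its sign whenever two growth rates cross. The main new step is a topological argument that overcomes this difficulty with a bounded number of solitons.

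We call a soliton dark or bright according to whether its spectral parameter is real or not. Thus our bright solitons include the solutions of the defocusing equation called ``soliton-like'' in~\cite{T}. Solitons are counted by the rank of the transformation.

Section~2 sets up the transformation, the seed solutions and their spectral curve. Section~3 gives regular multisoliton solutions and their boundary values. Section~4 describes the isospectral torus and derives the necessary conditions. Section~5 proves sufficiency and specializes the result to the vector and matrix equations. Section~6 contains concluding remarks. Each statement is proved by the derivation that precedes it.

\section{B\"acklund--Darboux transformations and plane waves}

Throughout, $n:=l+m$, and scalars are identified with scalar matrices.

\subsection{The $N$-fold binary transformation}

Let $Q$ solve (\ref{NLS}), put $\mathcal{H}:=\ii\partial_t+\partial_x^2-2Q\Sigma Q^\dagger$, and let $W$ be any constant $N\times N$ matrix. Consider an $l\times N$ matrix $\Phi$ and an $m\times N$ matrix $\Psi$ satisfying
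\begin{subequations}
\label{Lax}
\begin{align}
&\Phi_x=\ii\Phi W+Q\Psi,\qquad \Psi_x=\Sigma Q^\dagger\Phi,\label{Laxx}\\
&\mathcal{H}\Phi=O,\qquad \Psi_t=\ii\Sigma(Q^\dagger\Phi_x-Q_x^\dagger\Phi).
\end{align}
\end{subequations}
For $N=1$ and $W=w=-2\zeta$, this is the usual Lax pair with spectral parameter $\zeta$, after removing the factor $\ee^{\ii\zeta x+2\ii\zeta^2t}$ from the eigenfunction. Let $M$ be a Hermitian $N\times N$ matrix such that
\begin{subequations}
\label{Meq}
\begin{align}
&M_x=-\Phi^\dagger\Phi,\qquad M_t=-\ii(\Phi^\dagger\Phi_x-\Phi_x^\dagger\Phi),\\
&\Phi^\dagger\Phi-\Psi^\dagger\Sigma\Psi=\ii(W^\dagger M-MW).\label{Lyap}
\end{align}
\end{subequations}
Where $M$ is invertible, define
\begin{equation}
V:=\Phi M^{-1},\qquad Q':=Q+V\Psi^\dagger\Sigma .
\label{BD}
\end{equation}
From (\ref{Laxx}) and (\ref{Meq}) we get $V_x=\ii VW^\dagger+Q'\Psi M^{-1}$, and hence
\begin{equation}
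(V\Phi^\dagger)_x=Q'\Psi V^\dagger+V\Psi^\dagger Q^\dagger=Q'\Sigma Q'^\dagger-Q\Sigma Q^\dagger .
\label{cons}
\end{equation}
If $\omega_x=\Phi^\dagger X$ and $\omega_t=\ii(\Phi^\dagger X_x-\Phi_x^\dagger X)$, the Leibniz rule gives
\[
\mathcal{H}(V\omega)=(\mathcal{H}V)\omega+2(V\Phi^\dagger)_xX .
\]
The choice $(X,\omega)=(\Phi,-M)$ yields $\mathcal{H}V=2(V\Phi^\dagger)_xV$. The choice $(X,\omega)=(Q,\Psi^\dagger\Sigma)$ then yields $\mathcal{H}Q'=2(V\Phi^\dagger)_xQ'$. By (\ref{cons}), $Q'$ solves (\ref{NLS}).

Next, let $(\phi,\psi)$ solve (\ref{Laxx}) with a scalar $w$ in place of $W$. The vector $\omega:=-\ii(w-W^\dagger)^{-1}(\Phi^\dagger\phi-\Psi^\dagger\Sigma\psi)$ satisfies $\omega_x=\Phi^\dagger\phi$. With the above expression for $V_x$, one finds that $(\phi+V\omega,\ \psi+\Psi M^{-1}\omega)$ solves the same system for $Q'$. This gives the following known result (cf.~\cite{Sak,LZG1,CM}).

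\begin{proposition}
\label{pBD}
The matrix $Q'$ solves (\ref{NLS}). The spatial linear problems of $Q$ and $Q'$ are related by the gauge transformation
\[
D(w)=I-\ii\begin{bmatrix}\Phi\\ \Psi\end{bmatrix}M^{-1}(w-W^\dagger)^{-1}
\begin{bmatrix}\Phi^\dagger&-\Psi^\dagger\Sigma\end{bmatrix}.
\]
\end{proposition}

The identity $\det(I+XY)=\det(I+YX)$ and (\ref{Lyap}) show that
\begin{equation}
\det D(w)=\det(w-W)/\det(w-W^\dagger).
\label{detD}
\end{equation}

\subsection{Seed solutions}

Fix real matrices $\Theta=\diag(\theta_1,\dots,\theta_l)$ and $\Gamma=\diag(\gamma_1,\dots,\gamma_m)$, with the $\gamma_k$ distinct. The function $\ee^{-\ii x\Theta}A(t)\ee^{\ii x\Gamma}$ solves (\ref{NLS}) if and only if the columns $a_k$ of $A(t)$ obey
\[
\ii\,\partial_t a_k=J(\gamma_k)a_k,\qquad J(\lambda):=(\lambda-\Theta)^2+2A\Sigma A^\dagger .
\]
The norms $|a_k|$ are conserved, so $A(t)$ exists for all $t$. We denote the solution with $A(0)=A$ by $Q_A$, and call it the plane wave with amplitude $A$. For $\Theta=O$,
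\[
Q_A=\ee^{-2\ii tA\Sigma A^\dagger}A\,\ee^{\ii x\Gamma-\ii t\Gamma^2}.
\]
An \emph{$N$-fold solution} is any $Q'$ obtained from (\ref{BD}) with some plane wave $Q_{A_0}$ as the seed. It \emph{joins} $A_-$ to $A_+$ if, for every $t$, $M$ is invertible for large $|x|$ and $Q'-Q_{A_\pm}\to O$ as $x\to\pm\infty$.

The gauge factor $E:=\diag(\ee^{-\ii x\Theta},\ii\ee^{-\ii x\Gamma})$ turns the spatial linear problem for $Q_A$ into $v_x=\ii Z_A(w)v$, where
\[
Z_A(w):=\begin{bmatrix}w+\Theta&A\\-\Sigma A^\dagger&\Gamma\end{bmatrix}.
\]
Its characteristic polynomial is
\begin{equation}
\begin{split}
\Delta_A(\lambda,w)&:=\det(\lambda-Z_A(w))=\prod_{k=1}^m(\lambda-\gamma_k)\,\det(R_A(\lambda)-w),\\
R_A(\lambda)&:=\lambda-\Theta+\sum_{k=1}^m\frac{\sigma_ka_ka_k^\dagger}{\lambda-\gamma_k}.
\end{split}
\label{Delta}
\end{equation}
We call $A$ and $A'$ \emph{isospectral} if
\begin{equation}
\Delta_A=\Delta_{A'},\qquad
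(A\Sigma A^\dagger)_{jk}=(A'\Sigma A'^\dagger)_{jk}\ \text{ whenever }\theta_j=\theta_k .
\label{iso}
\end{equation}

Since $J(\lambda)-J(\gamma_k)=\lambda^2-\gamma_k^2-2(\lambda-\gamma_k)\Theta$, we have $\ii\,\partial_tR_{A(t)}=[J,R_{A(t)}]$. Let $P=(\lambda,w)$ be a zero of $\Delta_A$ with $\im\lambda>0$. Take a nonzero vector $f_P(0)\in\ker(R_A(\lambda)-w)$ and evolve it by $\ii\,\partial_tf_P=J(\lambda)f_P$. It remains an eigenvector, so
\begin{equation}
\phi_P:=\ee^{\ii x(\lambda-\Theta)}f_P(t),\qquad
\psi_P:=-\int_x^\infty\Sigma Q_A^\dagger\phi_P\,\mathrm{d}y
\label{mode}
\end{equation}
solve (\ref{Lax}) with $W=w$. For $\Theta=O$, simply $f_P(t)=\ee^{-\ii t(\lambda^2+2A\Sigma A^\dagger)}f_P(0)$.

\subsection{Spectral curve}
\label{curve}

After multiplying $Q$ on the left by a constant unitary matrix that commutes with $\Theta$, we may assume that $(A\Sigma A^\dagger)_{jk}=\rho_j\delta_{jk}$ whenever $\theta_j=\theta_k$. We call $A$ \emph{generic} if
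\begin{itemize}
\item the pairs $(\theta_j,\rho_j)$ are distinct, and
\item $\Delta_A$ is irreducible and the affine curve $C:=\{\Delta_A=0\}$ is nonsingular.
\end{itemize}
Every amplitude isospectral to a generic one is generic. Irreducibility implies that all $a_k\neq0$.

Let $A$ be generic. The matrix $R_A(\lambda)$ is Hermitian for real $\lambda$. Analytic perturbation theory~\cite[Ch.~II, \S6]{Kato}, applied to $R_A-\lambda$ at $\lambda=\infty$ and to $(\lambda-\gamma_k)R_A$ at $\lambda=\gamma_k$, gives the $n$ branches of $C$ at $w=\infty$:
\begin{equation}
p_j:\ \lambda=w+\theta_j-\frac{\rho_j}{w}+\cdots,\qquad
p_{l+k}:\ \lambda=\gamma_k+\frac{\sigma_k|a_k|^2}{w}+\cdots .
\label{inf}
\end{equation}
The series converge and have real coefficients. Adding the \emph{marked points} $\Pi:=\{p_1,\dots,p_n\}$ to $C$, we obtain a compact Riemann surface $\widehat C$. The kernel of $R_A(\lambda)-w$ is one-dimensional on $C$ away from $\lambda=\gamma_k$, and extends to a holomorphic line subbundle of $\widehat C\times\mathbb{C}^l$. At the marked points it is spanned by the unit vectors
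\begin{equation}
u_{p_j}:=e_j,\qquad u_{p_{l+k}}:=a_k/|a_k|,
\label{frame}
\end{equation}
where $e_j$ are the standard basis vectors.

In the variables $z:=\lambda-w$ and $\lambda$, the closure of $C$ in $\mathbb{P}^1\times\mathbb{P}^1$ has bidegree $(l,m)$. By (\ref{inf}), its only singularities are ordinary multiple points formed by the $p_j$ with equal $\theta_j$. Hence the genus is
\[
g=(l-1)(m-1)-\nu,\qquad \nu:=\#\{j<k:\theta_j=\theta_k\},
\]
and we set
\begin{equation}
d:=g+n-1=lm-\nu .
\label{d}
\end{equation}

By Hermiticity, a point with real $\lambda$ has real $w$; for $\lambda=\gamma_k$ this follows by continuity. So the real points of $\widehat C$ are exactly those with $\lambda\in\mathbb{R}\cup\{\infty\}$. The function $\lambda$ is unramified there, since otherwise nearby non-real points would have real $\lambda$. Put $C^+:=\{P\in C:\im\lambda>0\}$, and let $S$ be its closure in $\widehat C$. Then $S$ is homeomorphic to the quotient of $\widehat C$ by complex conjugation. It is a connected bordered surface of Euler characteristic $1-g$, and $\Pi\subset\partial S$.

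We shall also use the curve of pairs $(P,P')\in\widehat C\times\widehat C$ with $w(P)=w(P')$. Let $\widehat C_2$ be the normalization of its non-diagonal components, and let
\[
\kappa:=\lambda(P)-\lambda(P').
\]
The function $\kappa$ is nonconstant on each component. Otherwise the irreducible curve $C$ would be invariant under a nonzero translation of $\lambda$, although $w$ has finite fibres. The poles of $\kappa$ are simple, and lie at the $2lm$ ordered pairs consisting of one $p_j$ ($j\le l$) and one $p_{l+k}$.

Call two different marked points \emph{alike} if both are among $p_1,\dots,p_l$, or if they are $p_{l+k},p_{l+k'}$ with $\sigma_k=\sigma_{k'}$. For such a pair,
\begin{equation}
\kappa=\text{const}+b\,w^{-r(p,p')}+\cdots,\qquad b\in\mathbb{R}\setminus\{0\}.
\label{r}
\end{equation}
Let $r$ be the largest $r(p,p')$, and $r:=1$ if there is no such pair. The count of poles gives $r\le2lm$. By (\ref{inf}), $r=1$ if the \emph{intensities are distinct}, by which we mean that the $\rho_j$ are distinct and the $\sigma_k|a_k|^2$ are distinct.

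Finally, we justify the word ``generic''. For $l=1$ and $a_k\neq0$, the curve is the graph $w=R_A(\lambda)$, so $A$ is generic. For $l\ge2$ we perturb a nodal curve.
\begin{itemize}
\item If the $\theta_j$ are distinct, start from $A=O$. Its curve consists of the lines $z=\theta_j$ and $\lambda=\gamma_k$. Add a small real $\epsilon$ to every entry of $A$.
\item If $\Theta=O$ and $l\le m$, start from $A_{jk}=s_j\delta_{jk}$ with $s_j>0$ in general position. Its curve consists of the conics $z(\lambda-\gamma_j)+\sigma_js_j^2=0$ $(j\le l)$ and the lines $\lambda=\gamma_k$ $(k>l)$. Add $\epsilon$ to every entry with $j<k$.
\end{itemize}
Both initial curves are connected and have only nodes. Near a node, a Schur complement reduces $\lambda-Z_A$ to a $2\times2$ matrix. Its diagonal entries are local coordinates up to $O(\epsilon^2)$, and its off-diagonal entries are nonzero multiples of $\epsilon$ up to $O(\epsilon^2)$. The critical value of its determinant is therefore $c\epsilon^2+O(\epsilon^3)$ with $c\neq0$, and the node is smoothed. The branches at $w=\infty$ stay distinct, uniformly in $\epsilon$. Thus the perturbed curve is nonsingular and connected, hence irreducible, and the same holds for nearby $A$. Irreducibility and nonsingularity are constructible conditions on the coefficients of $\Delta_A$. So in both cases all $A$ outside a proper real algebraic subset are generic.

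\section{Regular multisoliton solutions}

Let $A_0$ be generic, and write $\sca{X}{Y}:=\int_x^\infty X^\dagger Y\,\mathrm{d}y$. All integrals below are evaluated by
\begin{equation}
\sca{\ee^{\ii x(\lambda-\Theta)}f}{\ee^{\ii x(\lambda'-\Theta)}f'}
=\frac{\ii f^\dagger f'}{\lambda'-\bar\lambda}\,\ee^{\ii(\lambda'-\bar\lambda)x}.
\label{gram}
\end{equation}
Choose disjoint nonempty sets $I_1,\dots,I_N\subset C^+$ such that $w$ takes a single value $w_\alpha$ on $I_\alpha$. Choose $\varepsilon_\alpha\in\{0,1\}$, with $\varepsilon_\alpha=0$ unless $w_\alpha$ is real. Put
\[
\Phi:=\Bigl(\sum_{P\in I_1}\phi_P,\ \dots,\ \sum_{P\in I_N}\phi_P\Bigr),\qquad
W:=\diag(w_\alpha),\qquad K:=\diag(\varepsilon_\alpha),
\]
and $\Psi:=-\Sigma\sca{Q_{A_0}}{\Phi}$, $M:=K+\sca{\Phi}{\Phi}$. The normalizations of the $f_P$ are free parameters. The equation for $M_t$ follows from $\mathcal{H}\Phi=O$. The two sides of (\ref{Lyap}) have the same $x$-derivative and vanish as $x\to+\infty$, so they are equal. Thus (\ref{BD}) gives the solution
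\begin{equation}
Q'=Q_{A_0}-\Phi\bigl(K+\sca{\Phi}{\Phi}\bigr)^{-1}\sca{\Phi}{Q_{A_0}}.
\label{sol}
\end{equation}
Modes belonging to different points are linearly independent on every half-line. Hence $M$ is positive definite, and (\ref{sol}) is regular for all $x$ and $t$, whatever the signs $\sigma_k$.

\subsection{Transformations between plane waves}

For $P=(\lambda_0,w_0)\in C^+$ and an amplitude $A$ with spectral curve $C$, define
\begin{equation}
b(\lambda):=I-\frac{\lambda_0-\bar\lambda_0}{\lambda-\bar\lambda_0}\,\pi_P,\quad
\pi_P:=\frac{f_Pf_P^\dagger}{f_P^\dagger f_P},\quad
\cB_PA:=\bigl(b(\gamma_1)a_1,\dots,b(\gamma_m)a_m\bigr).
\label{BP}
\end{equation}
Note that $b(\lambda)^{-1}=b(\bar\lambda)^\dagger$. The residue of $bR_Ab^{-1}$ at $\lambda_0$ is a multiple of $(I-\pi_P)R_A(\lambda_0)\pi_P=O$. By Hermitian symmetry there is no pole at $\bar\lambda_0$ either. Comparing the residues at the $\gamma_k$ and the behavior at infinity, we get
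\begin{equation}
R_{\cB_PA}=b\,R_A\,b^{-1}.
\label{conj}
\end{equation}
The coefficient of $\lambda^{-1}$ shows that $A\Sigma A^\dagger$ changes by a commutator with $\Theta$. So $\cB_PA$ is isospectral to $A$.

Suppose now that $K=O$ and $I_\alpha=\{P_\alpha\}$. Then (\ref{sol}) is a Schur complement of
\[
\begin{bmatrix}\sca{\Phi}{\Phi}&\sca{\Phi}{Q_{A_0}}\\ \Phi&Q_{A_0}\end{bmatrix},
\]
which we compute one pivot at a time. With $\phi=\phi_{P_1}$, put $\widetilde X:=X-\phi\sca{\phi}{X}/\sca{\phi}{\phi}$. Differentiation in $x$ verifies that
\[
\sca{\widetilde X}{\widetilde Y}=\sca{X}{Y}-\sca{X}{\phi}\sca{\phi}{Y}/\sca{\phi}{\phi}.
\]
By (\ref{gram}), $X=\ee^{\ii x(\lambda-\Theta)}f$ is sent to $\widetilde X=\ee^{\ii x(\lambda-\Theta)}b(\lambda)f$. So the first pivot replaces $A_0$ by $\cB_{P_1}A_0$. By (\ref{conj}), it replaces each remaining mode by a nonzero mode of the new plane wave at the same point of $C$. By induction, (\ref{sol}) is the plane wave with amplitude $\cB_{P_N}\cdots\cB_{P_1}A_0$. In particular, the order of the factors is irrelevant.

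\subsection{Boundary values}

We return to general $I_\alpha$. Assume that $\im\lambda$ has a unique maximum point $P_\alpha$ and a unique minimum point $P'_\alpha$ on each $I_\alpha$. Formula (\ref{BD}) is unchanged under $(\Phi,\Psi,M)\to(\Phi U,\Psi U,U^\dagger MU)$ for any invertible $U$, which may depend on $x$.

For $x\to-\infty$, take $U=\diag(\ee^{-\ii\lambda(P_\alpha)x})$. The contributions of $K$ and of all points other than the $P_\alpha$ decay exponentially. What remains of $U^\dagger MU$ is an $x$-independent positive definite matrix, and we are in the situation of the previous subsection.

For $x\to+\infty$, take $U_{\alpha\alpha}=\ee^{-\ii\lambda(P'_\alpha)x}$ if $\varepsilon_\alpha=0$, and $U_{\alpha\alpha}=1$ if $\varepsilon_\alpha=1$. The columns with $\varepsilon_\alpha=1$ decay, and the corresponding rows and columns of $U^\dagger MU$ tend to those of the identity matrix, so they drop out. In the other columns only $P'_\alpha$ survives.

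\begin{proposition}
\label{psol}
The solution (\ref{sol}) is regular on $\mathbb{R}^2$. Under the above assumption it joins $A_-$ to $A_+$, with exponential convergence, where
\[
A_-=\prod_{\alpha=1}^N\cB_{P_\alpha}\,A_0,\qquad
A_+=\prod_{\alpha:\,\varepsilon_\alpha=0}\cB_{P'_\alpha}\,A_0 .
\]
\end{proposition}

For $l=N=1$ and $\varepsilon_1=1$, this is the dark soliton with internal degrees of freedom of~\cite{T}, up to $x\to-x$. We need only two kinds of \emph{elementary solitons}:
\begin{itemize}
\item dark: $I_\alpha=\{P\}$, with $w_\alpha$ real and $\varepsilon_\alpha=1$;
\item bright: $I_\alpha=\{P,P'\}$, with $w_\alpha$ non-real and $\im\lambda(P)>\im\lambda(P')>0$.
\end{itemize}
In both cases we require that $w_\alpha$ is not a branch value of $w:C\to\mathbb{C}$. Then $w_\alpha$ is a local parameter for the soliton, real in the first case and complex in the second.

\section{Isospectral plane waves}

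From now on we fix a generic $A_+$, and denote by $\mathcal{I}$ the set of amplitudes isospectral to it.

\subsection{The torus of characters}

The group $H_1(S,\Pi;\mathbb{Z})$ is free of rank $n-(1-g)=d$. Therefore
\[
T:=\mathrm{Hom}\bigl(H_1(S,\Pi;\mathbb{Z}),\ \mathbb{R}/2\pi\mathbb{Z}\bigr)
\]
is a $d$-dimensional torus. Each class $c\in H_1(S,\Pi;\mathbb{Z})$ is a circle-valued function on $T$, and has a winding number along every loop. We use the following principle twice.

\medskip\noindent
{\it Covering principle.} Let $Y\subset T$, and suppose that only $c=0$ has winding number zero along all loops in $Y$. Then every element of $T$ is a sum of $d$ elements of $Y$.

\medskip
Indeed, $Y$ then contains $d$ loops $y_1,\dots,y_d$ with linearly independent homology classes. The map $(s_1,\dots,s_d)\mapsto\sum_iy_i(s_i)$ between $d$-tori has nonzero degree, so it is onto.

For $P\in C^+$, let $G_P$ be the Green function of $S$ with pole $P$, and let $B_P$ be a multivalued holomorphic function with $|B_P|=\ee^{-G_P}$. It has a simple zero at $P$, no other zeros, and modulus $1$ on $\partial S$. Define $\beta_P\in T$ by letting $\beta_P(c)$ be the increment of $\arg B_P$ along $c$. Put $\beta_P:=0$ for $P\in\partial S\setminus\Pi$.

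Represent $c$ by smooth paths that meet $\partial S$ only at their ends. By the symmetry of the Green function, the increment of $\arg B_P$ is a double-layer potential in $P$. It is harmonic off these paths, vanishes on $\partial S\setminus\Pi$, and jumps by $2\pi$ across the paths. This gives the first two of the following properties.
\begin{itemize}
\item[(a)] The map $P\mapsto\beta_P$ is continuous on $S\setminus\Pi$ and real-analytic on $C^+$.
\item[(b)] If $P$ runs along a path $e$ in $S\setminus\Pi$ with ends on the boundary, the winding number of $\beta_P(c)$ is, up to sign, the intersection number of $c$ and $e$. By Lefschetz duality, these numbers vanish for all $e$ only if $c=0$.
\item[(c)] As $P\to p\in\Pi$, we have $\beta_P=(2\arg w(P))\,v_p+o(1)$, where $v_p$ is an integer-valued homomorphism on $H_1(S,\Pi;\mathbb{Z})$.
\end{itemize}
For (c), use the coordinate $u=\pm1/w$ at $p$ in which $S$ is $\{\im u\ge0\}$. Near $p$, up to a constant phase, $B_P$ equals $(u-u_P)/(u-\bar u_P)$ times a factor tending uniformly to $1$. Away from $p$, $B_P$ tends to a constant. At $u=0$ the fraction equals $\ee^{2\ii\arg u_P}$.

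By (b) and the covering principle,
\begin{equation}
\text{every element of $T$ is a sum of at most $d$ elements $\beta_P$ with $P\in C^+$.}
\label{Jac}
\end{equation}

\subsection{Coordinates on the isospectral set}

Let $A\in\mathcal{I}$. A holomorphic line bundle on a noncompact Riemann surface is trivial~\cite[\S30]{Fo}. So the eigenvector bundle of $R_A$ has a nonvanishing holomorphic section $f$ near $S$. Let $h$ be the harmonic function on $S$ with boundary values $\log|f|$, and let $h^*$ be its conjugate. Then
\[
F:=f\,\ee^{-h-\ii h^*}
\]
is a nonvanishing holomorphic eigenvector, with unimodular monodromy and $|F|=1$ on $\partial S$. By the maximum principle, these properties determine $F$ up to a constant phase. At a marked point, $F=\ee^{\ii\vartheta}u_p$, with $u_p$ as in (\ref{frame}). The increment of $\vartheta$ along paths between marked points defines a character $\chi(A)\in T$.

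We first show that $\chi$ is injective. Let $\chi(A)=\chi(A')$, and normalize $F=F'=e_1$ at $p_1$. Since $F$ and $F'$ have the same monodromy, the conditions
\[
U(\lambda)F(P)=F'(P)\quad\text{for the $l$ points $P$ over $\lambda$}
\]
define a single-valued holomorphic matrix $U$ on the upper half-plane, away from the branch values of $\lambda$. For $\lambda\in\mathbb{R}\cup\{\infty\}$, the vectors $F(P)$ are orthonormal, by Hermiticity and continuity. Hence $U$ is continuous up to the boundary and unitary there.

Let $\lambda_0$ be a branch value, and let $P$ be a point over it with ramification index $e\ge2$. As $C$ is nonsingular, $u=w-w(P)$ is a local coordinate, and $\lambda=\lambda_0+O(u^e)$. We can write $F=\sum_{i<e}u^iF_i(\lambda)$ with holomorphic $F_i$. The eigenvalue equation shows that $F_0(\lambda_0),\dots,F_{e-1}(\lambda_0)$ form a Jordan chain of $R_A(\lambda_0)$ with eigenvalue $w(P)$. Different points over $\lambda_0$ have different eigenvalues, so all the chains together form a basis of $\mathbb{C}^l$. Since $UF_i=F'_i$, the matrix $U$ is holomorphic and invertible at $\lambda_0$.

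Schwarz reflection and Liouville's theorem now show that $U$ is constant. Equality of the characters gives $Ue_j=e_j$ and $Ua_k/|a_k|=a'_k/|a'_k|$. By (\ref{inf}), $|a_k|=|a'_k|$. Therefore $A=A'$.

Next we compute $\chi(\cB_PA)$. By (\ref{conj}), $bF$ is an eigenvector for $\cB_PA$. It has norm $1$ on $\partial S$, and vanishes only at $P$. This zero is simple. If $\lambda$ is unramified at $P$, this is seen from $\pi_PbF=\frac{\lambda-\lambda_0}{\lambda-\bar\lambda_0}\pi_PF$. Otherwise it follows from $(I-\pi_P)F_1(\lambda_0)\neq0$. Hence the new normalized eigenvector is $bF/B_P$. Since $b(\infty)=I$ and $b(\gamma_k)$ carry the vectors (\ref{frame}) of $A$ to those of $\cB_PA$,
\begin{equation}
\chi(\cB_PA)=\chi(A)-\beta_P .
\label{shift}
\end{equation}
Together with (\ref{Jac}), this shows that $\chi$ is onto.

By (\ref{Jac}) and Sard's theorem, the map $(P_1,\dots,P_d)\mapsto\sum_i\beta_{P_i}$ is a submersion at some point of $(C^+)^d$. The amplitude $\cB_{P_1}\cdots\cB_{P_d}A$ depends continuously on the $P_i$. So $\chi^{-1}$ is continuous near $\chi(A)-\sum_i\beta_{P_i}$ for every $A$, that is, everywhere.

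\begin{proposition}
\label{ptorus}
The map $\chi:\mathcal{I}\to T$ is a homeomorphism, and $\cB_P$ acts as the translation (\ref{shift}).
\end{proposition}

\subsection{Necessary conditions}

Let an arbitrary $N$-fold solution $Q'$ join $A_-$ to $A_+$. We make no assumption on its seed $A_0$, on $A_-$ or on $W$. Put $t=0$, and write $Z_0,Z_\pm$ for $Z_{A_0},Z_{A_\pm}$. The matrix
\[
G(x,w):=\det(w-W^\dagger)\,E^{-1}D(w)E
\]
is a monic polynomial of degree $N$ in $w$. By (\ref{detD}), its determinant
\[
\delta(w)=\det(w-W)\det(w-W^\dagger)^{n-1}
\]
does not depend on $x$. By Proposition~\ref{pBD}, $G_x=\ii(ZG-GZ_0)$, where $Z(x,w)\to Z_\pm(w)$ as $x\to\pm\infty$.

Let $\mathcal{E}$ be the space of matrix polynomials $X(w)$ such that $\ee^{\ii xZ_+}X\ee^{-\ii xZ_0}$ is a polynomial of degree at most $N$ for every $x$. It is finite-dimensional, and invariant under $\mathcal{A}X:=Z_+X-XZ_0$. By continuous dependence for linear differential equations, every limit point of $G/\|G\|$ as $x\to+\infty$ belongs to $\mathcal{E}$. Here $\|\cdot\|$ is any norm on the coefficients. In particular, $\mathcal{E}\neq0$.

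If $\mu$ is an eigenvalue of $\mathcal{A}$ on $\mathcal{E}$, then $\Delta_{A_+}(\lambda,w)$ and $\Delta_{A_0}(\lambda-\mu,w)$ have a common factor. By irreducibility they coincide. Since $\operatorname{tr}Z_+=\operatorname{tr}Z_0$, we get $\mu=0$. Thus $\Delta_{A_0}=\Delta_{A_+}$, and $\mathcal{A}$ is nilpotent on $\mathcal{E}$. But $Z_+(w)$ and $Z_0(w)$ are diagonalizable for almost all $w$, so $\mathcal{A}=0$ on $\mathcal{E}$. Irreducibility also means that $Z_0$ has no nontrivial invariant subspace over $\mathbb{C}(w)$. Hence every nonzero element of $\mathcal{E}$ has nonzero determinant.

If $\|G\|$ were unbounded as $x\to+\infty$, some limit point of $G/\|G\|$ would have determinant zero. So $G$ is bounded. The same reasoning applies at $x\to-\infty$, because $\Delta_{A_0}$ is now known to be irreducible. We obtain monic polynomials $G_\pm$ of degree $N$ with
\begin{equation}
Z_\pm G_\pm=G_\pm Z_0,\qquad \det G_\pm=\delta .
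\label{inter}
\end{equation}
Write $w^{-N}G_\pm=I+w^{-1}(g_{ij})_{i,j=1,2}+\cdots$ in block form, and divide the first equation by $w^N$. At order $w^0$ it gives $g_{12}=A_0-A_\pm$ and $g_{21}=\Sigma(A_0-A_\pm)^\dagger$. At order $w^{-1}$, its upper left block then gives
\[
A_\pm\Sigma A_\pm^\dagger-A_0\Sigma A_0^\dagger=[\Theta,g_{11}].
\]
Therefore $A_0$ and $A_-$ belong to $\mathcal{I}$.

We now count parameters. The ring $\mathcal{O}=\mathbb{C}[\lambda,w]/(\Delta_{A_+})$ is a Dedekind domain. With $\lambda$ acting as $Z_+$, the space $\mathbb{C}[w]^n$ is a finitely generated torsion-free $\mathcal{O}$-module of rank one. Its submodules containing $\delta\,\mathbb{C}[w]^n$ correspond to the ideals dividing $(\delta)$, so there are finitely many. One of them is $G_+\mathbb{C}[w]^n$. This submodule determines the monic polynomial $G_+$, because a polynomial matrix tending to $I$ at infinity equals $I$. So, for given $\delta$, there are finitely many pairs $(G_+,A_0)$. The same argument for row vectors shows that each $A_0$ admits finitely many pairs $(G_-,A_-)$.

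The solutions $(\det(w-W),G_\pm,A_0,A_-)$ of (\ref{inter}) thus form a real algebraic set with finite fibres over the space $\mathbb{R}^{2N}$ of the polynomials $\det(w-W)$. Hence the attainable $A_-$ lie in a semialgebraic set of dimension at most $2N$, and so does their closure~\cite[\S2.8]{BCR}. By Proposition~\ref{ptorus}, $\mathcal{I}$ has dimension $d$ near each of its points.

\begin{proposition}
\label{pnec}
If an $N$-fold solution joins $A_-$ to $A_+$, then $A_-\in\mathcal{I}$. The amplitudes $A_-$ attained with $N<d/2$ form a nowhere dense subset of $\mathcal{I}$.
\end{proposition}

\section{Multisoliton solutions with prescribed boundary values}

Define the \emph{shift} of an elementary soliton as $\beta_P$ if it is dark, and as $\beta_P-\beta_{P'}$ if it is bright. By Propositions~\ref{psol} and~\ref{ptorus}, $\chi(A_+)-\chi(A_-)$ is the sum of the shifts. The value at $x\to+\infty$ can always be made equal to the given $A_+$, by taking the seed with
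\begin{equation}
\chi(A_0)=\chi(A_+)+\sum_{\text{bright}}\beta_{P'_\alpha}.
\label{seed}
\end{equation}
It remains to write every element of $T$ as a short sum of shifts, using distinct points of $C^+$.

\subsection{Covering the torus}

Introduce the semialgebraic sets
\begin{align*}
\mathcal{D}&:=\{P\in S\setminus\Pi:\ w(P)\in\mathbb{R}\},\\
\mathcal{X}&:=\{(P,P')\in(S\setminus\Pi)^2:\ w(P)=w(P')\}.
\end{align*}
Note that $\mathcal{D}$ contains $\partial S\setminus\Pi$. Let $Y\subset T$ consist of
\begin{itemize}
\item the elements $\beta_P$ with $P\in\mathcal{D}$;
\item the elements $\beta_P-\beta_{P'}$ with $(P,P')\in\mathcal{X}$ and $\im\kappa\ge0$;
\item the circles $\{2\vartheta(v_p-v_{p'}):\vartheta\in\mathbb{R}/\pi\mathbb{Z}\}$, for all alike marked points $p,p'$.
\end{itemize}

Every element of the first two types is zero or a limit of shifts. Indeed, if $P'$ is real, then $P\in\mathcal{D}$ and the second type reduces to the first. The other cases follow by perturbation, since $w$ and $\kappa$ are open maps.

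For the third type, note that by (\ref{inf}) the branches at $p$ and $p'$ lie in $C^+$ over the same half-plane of $w$, for large $|w|$. On each ray $0<|\arg w|<\pi/r(p,p')$ of that half-plane, $\im\kappa$ is eventually nonzero, and by (\ref{r}) its sign is the same on all these rays. By property (c), the limits of the corresponding bright shifts fill an arc of parameter length $\pi/r(p,p')$ that starts at $0$. Consequently,
\begin{equation}
\text{every element of $Y$ is a limit of sums of at most $r$ shifts.}
\label{Ylim}
\end{equation}

We now verify the hypothesis of the covering principle for $Y$. Suppose that $c$ has winding number zero along every loop in $Y$. Then there is a function $L:Y\to\mathbb{R}$, continuous along paths, such that $L(0)=0$ and $L(y)\equiv y(c)\pmod{2\pi}$. On each of the circles, $c$ is a homomorphism of degree zero, so $L=0$ there. Set
\[
h(P):=L(\beta_P)\ \text{ on }\mathcal{D},\qquad
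H(P,P'):=\begin{cases}L(\beta_P-\beta_{P'}),&\im\kappa\ge0,\\ -L(\beta_{P'}-\beta_P),&\im\kappa\le0\end{cases}
\ \text{ on }\mathcal{X}.
\]
We deduce $c=0$ in three steps.

\medskip\noindent
{\it Step 1: the two definitions of $H$ agree when $\kappa$ is real.}
This is clear if $P=P'$ or if both points are real. Otherwise both points lie in $C^+$, and by symmetry we may assume $\kappa>0$. The discrepancy
\[
L(\beta_P-\beta_{P'})+L(\beta_{P'}-\beta_P)
\]
lies in $2\pi\mathbb{Z}$, so it is constant along paths in $\mathcal{X}$ on which $\kappa$ is real.

On each component of $\widehat C_2$, the map $\kappa$ is a branched covering of the sphere. So we can lift the ray $[\kappa,+\infty]$, starting at the given pair. Along the lift, $\im\lambda(P)=\im\lambda(P')$. Follow it until this common value first vanishes or $w$ first becomes infinite. This must happen, since the poles of $\kappa$ lie over $w=\infty$.

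If we stop at finite $w$, both points are real, and the discrepancy is zero. Otherwise we arrive at two different marked points $p,p'$. This pair is not a pole of $\kappa$. Near a pole, $1/\kappa$ is a real local coordinate, so both points would already have been real. As both branches lie in $C^+$ over the same $w$, it follows from (\ref{inf}) that $p$ and $p'$ are alike. By (\ref{r}), $\arg w$ converges along the lift. By property (c), the paths $\pm(\beta_P-\beta_{P'})$ extend continuously to points of the corresponding circle, where $L=0$. So the discrepancy is again zero.

Semialgebraic sets are locally path-connected, so $h$ and $H$ are continuous.

\medskip\noindent
{\it Step 2: for real $w$, we have $H(P,P')=h(P)-h(P')$.}
The difference of the two sides is continuous and lies in $2\pi\mathbb{Z}$. Let $w$ increase along the real axis. Continue both points on $C$, replacing a point by its complex conjugate whenever $\im\lambda<0$. This gives a path in $\mathcal{X}$. For large real $w$, all points are real by (\ref{inf}), and both sides vanish.

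\medskip\noindent
{\it Step 3: averaging over the fibres.}
Let $\Omega$ be the open upper or lower half-plane of $w$. No root $\lambda$ is real over $\Omega$. Hence the number $n_\Omega$ of points of $C^+$ over $w\in\Omega$, counted with multiplicity, is constant. Suppose that $n_\Omega>0$. The sums below run over the points $P'\in C^+$ above $w$, with multiplicity.

The function $\sum\beta_{P'}(c)$ is continuous on the closed half-plane, because a point that reaches $\partial S$ contributes zero. For the same reason, $\sum h(P')$ is a continuous real lift of it on $\mathbb{R}$. Extend this to a continuous real lift $s(w)$ on the closed half-plane. For $P\in C^+$ over $\Omega$, put
\[
h_\Omega(P):=s(w(P))+\sum H(P,P').
\]
Then $h_\Omega$ is continuous, and $h_\Omega(P)\equiv n_\Omega\beta_P(c)\pmod{2\pi}$. By Step~2, $h_\Omega(P)\to n_\Omega h(P_0)$ as $P\to P_0\in\mathcal{D}$.

Let $n_*$ be the product of the nonzero $n_\Omega$. The functions $n_*h$ on $\mathcal{D}$ and $(n_*/n_\Omega)h_\Omega$ over each $\Omega$ combine into a continuous real lift of $\beta_P(n_*c)$ on $S\setminus\Pi$. This lift vanishes on the boundary. Property (b) gives $n_*c=0$, and hence $c=0$.

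\medskip
The covering principle and (\ref{Ylim}) now give the following.

\begin{proposition}
\label{pdense}
Every element of $T$ is a sum of $d$ elements of $Y$. The sums of at most $rd$ shifts are dense in $T$.
\end{proposition}

By a small perturbation, the solitons in these sums can be taken to have distinct $w_\alpha$, and hence distinct points.

\subsection{Attaining the boundary values exactly}

Let $\mathcal{V}\subset\mathbb{R}^d$ be the span of the derivatives of all shifts with respect to their real parameters. Apart from finitely many elements coming from branch values, the elements of $Y$ of the first two types form countably many connected analytic families. By continuity, their derivatives lie in $\mathcal{V}$. By property (c), each direction $v_p-v_{p'}$ is a multiple of a limit of increments within one such family, so it lies in $\mathcal{V}$ too. Thus $Y$ is contained in countably many cosets of the image of $\mathcal{V}$ in $T$. By Proposition~\ref{pdense}, so is $T$. This forces $\mathcal{V}=\mathbb{R}^d$, as these cosets would otherwise have measure zero.

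We can therefore choose a \emph{first group} of $d$ elementary solitons, with parameters $w_i+s_i\xi_i$ $(s_i\in\mathbb{R})$, whose total shift is a local diffeomorphism in $s=(s_1,\dots,s_d)$ at $s=0$. Here $\xi_i=1$ for a dark soliton, and $\xi_i\in\mathbb{C}\setminus\{0\}$ for a bright one. After a perturbation, the $w_i$ are distinct. For small $s$, the total shifts fill an open set $\mathcal{U}\subset T$.

Let $\tau\in T$ be arbitrary. By Proposition~\ref{pdense}, there is a \emph{second group} of at most $rd$ solitons, with distinct parameters, whose total shift lies in $\tau-\mathcal{U}$. A suitable $s$ makes the total shift of both groups equal to $\tau$. This $s$ depends smoothly on the parameters of the second group.

It remains to ensure that the two groups share no point of $C^+$. Move each bright member of the second group slightly, so that its parameter lies on none of the lines $w_i+\mathbb{R}\xi_i$, and readjust $s$. A dark member of the second group can share its point only with a dark member of the first, say the $i$th. The two then have the same shift function. If we move the parameter of the former by $\epsilon$, then $s_i$ changes by $-\epsilon+O(\epsilon^2)$, because the derivative in $s$ is invertible. So the two points separate. Small moves create no new coincidences, and finitely many moves remove them all.

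Taking $\tau=\chi(A_+)-\chi(A_-)$ and the seed (\ref{seed}), and recalling Propositions~\ref{psol}, \ref{ptorus} and~\ref{pnec}, we arrive at the main result.

\begin{theorem}
\label{main}
Consider (\ref{NLS}) with any $l$, $m$ and $\Sigma$. Let $A_+$ be a generic amplitude, and let $d$ and $r$ be defined by (\ref{d}) and (\ref{r}).
\begin{itemize}
\item[(i)] An amplitude $A_-$ is joined to $A_+$ by an $N$-fold solution, for some $N$, if and only if $A_-$ and $A_+$ satisfy (\ref{iso}). These amplitudes $A_-$ form a torus $\mathcal{I}$ of dimension $d$.
\item[(ii)] Every $A_-\in\mathcal{I}$ is joined to $A_+$ by a solution (\ref{sol}) consisting of at most $(r+1)d$ elementary solitons. This solution is regular for all $x$ and $t$, and approaches $Q_{A_\pm}$ exponentially as $x\to\pm\infty$. For a dense subset of $\mathcal{I}$, at most $rd$ solitons suffice.
\item[(iii)] For $A_-$ outside a nowhere dense subset of $\mathcal{I}$, every $N$-fold solution joining $A_-$ to $A_+$ has $N\ge d/2$.
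\end{itemize}
Here $r\le2lm$, and $r=1$ if the intensities are distinct.
\end{theorem}

\subsection{Vector NLS equation}

For $l=1$ and $\Theta=0$, we have $g=0$ and $d=m$. The conditions (\ref{iso}) say that the moduli of the amplitudes agree. Theorem~\ref{main} takes the following form.

\begin{proposition}
Prescribe any signs $\sigma_k$, distinct real $\gamma_k$, nonzero complex $a_k$ and real $\varphi_k$. The vector NLS equation has a regular multisoliton solution such that
\[
q_k\,\ee^{-\ii\gamma_kx+\ii(\gamma_k^2+2\sum_j\sigma_j|a_j|^2)t}\longrightarrow
\begin{cases}a_k,&x\to+\infty,\\ a_k\ee^{\ii\varphi_k},&x\to-\infty,\end{cases}
\qquad k=1,\dots,m.
\]
At most $2m$ solitons are needed if the $\sigma_k|a_k|^2$ are distinct, and at most $m(2m+1)$ in all cases. Outside a nowhere dense set of phases, at least $m/2$ are needed.
\end{proposition}

By (\ref{BP}), the equations that we have shown to be solvable are
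\[
\ee^{\ii\varphi_k}=\prod_{\alpha=1}^N\frac{\gamma_k-\lambda_\alpha}{\gamma_k-\bar\lambda_\alpha}
\prod_{\text{bright}}\frac{\gamma_k-\bar\lambda'_\alpha}{\gamma_k-\lambda'_\alpha},
\qquad\lambda_\alpha=\lambda(P_\alpha),\quad\lambda'_\alpha=\lambda(P'_\alpha).
\]

Dark solitons alone admit no such bound, even in the defocusing case. Take $m=2$ and $\sigma_1=\sigma_2=1$. A dark soliton satisfies $\sum_k|a_k|^2/|\lambda-\gamma_k|^2=1$, so $|\lambda-\gamma_2|\ge|a_2|$. For $|\gamma_1-\gamma_2|<|a_2|$, it therefore changes $\varphi_1-\varphi_2$ by at most $2\arcsin(|\gamma_1-\gamma_2|/|a_2|)$. The number of dark solitons needed for $\varphi_1-\varphi_2=\pi$ diverges as $\gamma_1\to\gamma_2$. If bright solitons are admitted, four solitons suffice whenever $|a_1|\neq|a_2|$.

\subsection{Matrix domain walls}

Let $\Theta=O$ and $2\le l\le m$, so that $g=(l-1)(m-1)-l(l-1)/2$. For square matrices, $g=(m-1)(m-2)/2$.

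Suppose that a constant symmetry $Q\to U_1QU_2$, with $U_1$ unitary and $U_2\Sigma U_2^\dagger=\Sigma$, maps one plane wave of $\mathcal{I}$ to another. Then $U_2$ is diagonal, because the $\gamma_k$ are distinct and $a_k\neq0$. Also $U_1$ is diagonal, because it commutes with $A\Sigma A^\dagger=\diag(\rho_j)$. Translations of $x$ and $t$ act in this way too. These symmetries account for at most $n-1$ of the $d=g+n-1$ dimensions of $\mathcal{I}$. Hence, for $g\ge1$, Theorem~\ref{main} provides regular domain walls between inequivalent plane waves.

As an example, let $m\ge3$. The quantity
\[
\im\bigl[(Q^\dagger Q)_{12}(Q^\dagger Q)_{23}(Q^\dagger Q)_{31}\bigr]
\]
is constant on a plane wave, is invariant under the above symmetries, and is nonzero for almost all amplitudes. The complex conjugate $\bar A_+$ is isospectral to $A_+$, since $\Delta_{A_+}$ has real coefficients and $A_+\Sigma A_+^\dagger$ is real. So there is a regular multisoliton solution across which this invariant changes sign. For the focusing or defocusing $3\times3$ equation with distinct intensities, $d=6$, and twelve solitons suffice.

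\section{Concluding remarks}

We have characterized the pairs of generic plane waves that are joined by a multisoliton solution of the vector/matrix NLS equation. The boundary values at both ends are given in advance, subject only to the necessary conditions (\ref{iso}), and the solitons are adapted to them. For distinct intensities, the number of solitons required in the worst case is determined up to a factor of four.

The solution (\ref{sol}) is explicit in terms of points of the spectral curve, and it is elementary when $\Theta=O$. The points themselves are obtained by a degree argument, and we have no closed formula for them in terms of $A_\pm$. We also leave open the optimal number of solitons between $d/2$ and $2d$, and the case of singular or reducible spectral curves. Finally, our arguments rely on the positivity of $\Phi^\dagger\Phi$, so they do not cover the nonlinearity $Q\Sigma Q^\dagger\Sigma'Q$ when both $\Sigma$ and $\Sigma'$ are indefinite.

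\end{document}
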